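\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\gw}{gw}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\gwr}{\gw_{\mathrm{rad}}}
\newcommand{\gws}{\gw_{\mathrm{svd}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ft}{\mathfrak{t}}
\title{Galois Width with Oracles, and the Exact Complexity of Triangulation, Moment Matching and Low-Rank Likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
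We extend Duff's formula for the Galois width of an algebraic number to models of computation in which radicals and singular value decompositions are free. We then prove his three conjectures on the Galois widths of optimal triangulation, of the method of moments for Gaussian mixtures, and of maximum likelihood for rank-constrained matrices. In each case the solutions, taken modulo the known symmetries, have full-symmetric Galois group. It follows that a generic mixture of $k$ univariate Gaussians is determined by $3k$ moments.
\end{abstract}

\tableofcontents

\section{Introduction}

Counting the solutions of a polynomial system can greatly overstate the difficulty of finding one. Duff~\cite{D} proposed a finer measure. An algorithm adjoins roots one at a time and is charged for the largest degree it uses, and the \emph{Galois width} $\gw(\alpha)$ is the least charge at which $\alpha$ can be reached. The main theorem of~\cite{D} expresses it through the composition factors of a Galois group.

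Two things limit the reach of that theorem. First, it charges for operations that practitioners regard as primitive. Hartley, Nist\'er and Stew\'enius~\cite{HNS} allow radicals and the singular value decomposition (SVD) for free, but they treat symmetric and alternating groups, and~\cite{D} leaves the general case open. Second, the theorem gives a number only once the group is known. For three infinite families of problems, the width is only conjectured in~\cite{D}.

This paper addresses both points. Section~\ref{sec:width} gives exact formulas in the stronger models, for every algebraic number (Theorem~\ref{thm:main}). With the SVD, the answer also depends on complex conjugation and on which root is wanted. Section~\ref{sec:solve} collects tools for branched covers. Section~\ref{sec:app} proves the three conjectures of~\cite{D}:
\begin{itemize}
\item Triangulation from $n\ge2$ generic cameras has full-symmetric Galois group (Theorem~\ref{thm:tri}). This was known for $n=2$~\cite{HNS}.
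\item The moment equations for $k$ univariate Gaussians have full-symmetric group modulo relabeling (Theorem~\ref{thm:mom}). Hence $3k$ moments identify a generic mixture (Corollary~\ref{cor:3k}), as conjectured by Am\'endola, Faug\`ere and Sturmfels~\cite{AFS}. The best earlier bound known to us is $3k+2$~\cite{LAR}.
\item The likelihood equations for rectangular or symmetric matrices of any rank have full-symmetric group modulo duality (Theorem~\ref{thm:ml}). The $3\times3$ groups were computed in~\cite{HRS}.
\end{itemize}
Certified path tracking~\cite{DL} can bound such widths from below, one size at a time. Our proofs cover all sizes at once. They do not produce formulas for the degrees of the two statistical problems.

Several of our tools are borrowed. Combining double transitivity with a transposition is Harris's method~\cite{Har}. The link between moments of character sums and monodromy is due to Deligne and Katz~\cite{Del,Katz}. Our tangent space arguments for mixtures are in the spirit of~\cite{CC}. Likelihood equations with zeros in the data were studied in~\cite{GR}, and the irreducibility in Lemma~\ref{lem:local} is proved in~\cite{KKT} when all the forms are linear.

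\section{Galois Width}\label{sec:width}

\subsection{Preliminaries}

For a finite group $G$, let $\mu(G)$ be its least faithful permutation degree. Let $\gw(G)$ be the least $w$ for which some chain of subgroups from $G$ to $1$ has all indices at most $w$. An empty maximum is $1$ throughout.

\begin{theorem}[{\cite[Theorems 2--4, Proposition 3]{D}}]\label{thm:duff}
The width $\gw(G)$ is the maximum of $\mu(S)$ over the composition factors $S$ of $G$. It does not increase on passing to subgroups, and $\gw(G)=\max(\gw(N),\gw(G/N))$ for $N\unlhd G$. If the minimal polynomial of $\alpha$ over $\QQ$ has group $G$, then $\gw(\alpha)=\gw(G)$.
\end{theorem}

In particular $\gw(S_d)=d$ for $d\neq4$.

\subsection{Algebraic Computation Model}

Fix a field $K\subset\RR$, such as $\QQ$ or the field generated by real input data.

\begin{definition}
An \emph{algorithm} for $\alpha$ is a tower $K=F_0\subset\dots\subset F_m\ni\alpha$ of subfields of $\CC$, in which each step is one of the following.
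\begin{enumerate}
\item Adjoin a root of a polynomial over $F_i$, at cost $[F_{i+1}:F_i]$.
\item Adjoin an $n$-th root of an element of $F_i$, for any $n$, at cost $1$.
\item Adjoin an SVD of a matrix over $F_i\cap\RR$, of any size, at cost $1$. Singular vectors are those given by elimination and Gram--Schmidt.
\end{enumerate}
The cost of an algorithm is that of its costliest step. We write $\gw(\alpha)$, $\gwr(\alpha)$ and $\gws(\alpha)$ for the least cost using steps of type 1, types 1--2 and types 1--3.
\end{definition}

Let $L\subset\CC$ be the Galois closure of $K(\alpha)/K$, with group $G$, and let $c\in G$ be complex conjugation. By Wielandt's join theorem~\cite{Wie}, there is a largest subnormal subgroup $H$ of $G$ that fixes $\alpha$ and is normalized by $c$. Choose an unrefinable series
\begin{equation}\label{eq:series}
G=N_0\rhd N_1\rhd\dots\rhd N_l=H
\end{equation}
of subgroups normalized by $c$. Each nonabelian factor is $S$ or $S\times S$ with $S$ simple. We call $S$ its \emph{type}.

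\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] $\gwr(\alpha)$ is the maximum of $\mu(S)$ over the nonabelian composition factors $S$ of $G$.
\item[(b)] $\gws(\alpha)$ is the maximum of $\mu(S)$ over the types of the nonabelian factors of~\eqref{eq:series} on which $c$ acts nontrivially.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove (b). For the upper bound, climb the fields $E_i=L^{N_i}$. Abelian factors need only radicals, and a factor of type $S$ costs at most $\mu(S)$ by Theorem~\ref{thm:duff}. Suppose $c$ acts trivially on a nonabelian factor. Then $c$ is central in $\Gal(E_{i+1}/E_i\cap\RR)$, so $E_{i+1}$ is generated over $E_i$ by the roots of a separable real-rooted polynomial over $E_i\cap\RR$. Its companion matrix is self-adjoint for the trace form, which is positive definite. Square roots turn it into a real symmetric matrix. After adding a large integer multiple of the identity, one SVD gives its eigenvalues.

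Conversely, take an algorithm of cost $w$. We enlarge its fields so that each is stable under conjugation and Galois over its predecessor.
\begin{itemize}
\item For a step of type 1 with minimal polynomial $f$, adjoin all roots of $f\bar f$. The group lies in $S_w\times S_w$, so its composition factors have $\mu\le w$.
\item For type 2, do the same with $f=x^n-a$. The group is solvable.
\item A step of type 3 is contained in a tower of splitting fields of real-rooted real polynomials. Conjugation centralizes each of their groups.
\end{itemize}
Call the new fields $F_i'$, and put $H_i=\Gal(L/L\cap F_i')$. These groups form a subnormal series normalized by $c$, and $H_i/H_{i+1}$ is a $c$-equivariant quotient of $\Gal(F_{i+1}'/F_i')$. The last term fixes $\alpha$, so it is subnormal in $H$. By the Jordan--H\"older theorem for groups with operators, each factor of~\eqref{eq:series} occurs in a refinement of $(H_i)$. A nonabelian factor with nontrivial action can come only from a step of type 1. So its type has $\mu(S)\le w$.

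For (a), the upper bound follows by climbing a composition series in the same way. For the lower bound, steps of types 1 and 2 can be conjugated over $K$. Running all conjugates of the algorithm, we may assume $L\subset F_m$. Then $(H_i)$ ends at $1$, and the same argument applies.
\end{proof}

\begin{example}
Take a quintic over $\QQ(\sqrt2)$ with five real roots whose conjugate has a nonreal root. By Hilbert irreducibility, we can arrange that their product has group $S_5\wr S_2$ over $\QQ$. Then $\gws=1$ for the roots of the first quintic, while $\gws=5$ for those of the second. So $\gws$ is not determined by the minimal polynomial.
\end{example}

\section{Solving Algebraic Equations}\label{sec:solve}

For a branched cover $\pi$ we write $\Gal(\pi)$ for the Galois/monodromy group, and put $\gw(\pi)=\gw(\Gal(\pi))$.

\begin{cor}\label{cor:generic}
Let $\pi:X\to\CC^m$ be defined over $\QQ$, with $\Gal(\pi)=S_d$ and $d\ge5$. For rational instances outside a thin set, every solution has $\gw=\gwr=d$. It also has $\gws=d$, unless all $d$ solutions are real, in which case $\gws=1$.
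\end{cor}
\begin{proof}
By Hilbert irreducibility the instance has group $S_d$. Then $H=1$, and only the identity centralizes $A_d$. Apply Theorem~\ref{thm:main}.
\end{proof}

We use the following standard facts. A \emph{fold} is a point where a map has the local form $(s,y)\mapsto(s^2,y)$. Equivalently, the Jacobian vanishes to first order and the kernel is not tangent to its zero set. Folds persist under small perturbations. In a smooth variety of critical points, a point is a fold if the Hessian has corank one and the third derivative along its kernel is nonzero.

Near a general point of a hypersurface $B=\{s=0\}$ in the base, each solution is a Puiseux series in $s$ with coefficients holomorphic on $B$. We call these series \emph{branches}. A small loop around $B$ permutes them by the \emph{inertia} of $B$. A permutation group is full-symmetric if it is doubly transitive and contains a transposition, or if it is transitive and generated by transpositions.

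\begin{lemma}\label{lem:dir}
Let $g$ be such a Puiseux series. If $dg$ is unbounded, or if $g\ne0$ is a difference of two conjugate series, then $s^b\,dg$ tends to a nonzero multiple of $ds$ for some $b$. In the first case $b>0$.
\end{lemma}
\begin{proof}
Let $a$ be the least nonzero exponent of $g$. In the first case $a<1$, and in the second there is no term of exponent $0$. Take $b=1-a$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Algebraic Vision}

Let camera $i$ have rows $P_i^1,P_i^2,P_i^3$ and observe the point $(u_i,u_i')$. Put $c_i=P_i^3$ and $a_i,b_i=(P_i^1-u_ic_i)\pm\sqrt{-1}\,(P_i^2-u_i'c_i)$. Optimal triangulation minimizes
\[
F=\sum_{i=1}^n a_ib_i/c_i^2
\]
on $\PP^3$. For generic cameras, the Euclidean distance cover of the multiview variety has degree $d=\frac92n^3-\frac{21}2n^2+8n-4$~\cite{MRW}.

\begin{theorem}[Conjecture 3 of~\cite{D}]\label{thm:tri}
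For a generic arrangement of $n\ge2$ cameras, this cover has group $S_d$ and Galois width $d$.
\end{theorem}

\begin{proof}
We first let the cameras vary too, so that $a_i,b_i,c_i$ are arbitrary linear forms. The multiview variety is birational to $\PP^3$, and its variety of critical points is irreducible. So the generic solutions are critical points of $F$ with distinct images at which no $a_i,b_i,c_i$ vanishes. (This open set is nonempty by Step 2.)

\emph{Step 1: double transitivity.} Fix $x\ne y$ in $\PP^3$. It suffices to show that the forms for which both are such critical points make up an irreducible variety. On the line $xy$, with $x=0$ and $y=\infty$, write
\[
F=\sum_i\lambda_i(1+\alpha_it)(1+\beta_it)/(1+\gamma_it)^2 .
\]
The derivatives along the line vanish when
\[
\sum_i\lambda_i(\alpha_i+\beta_i-2\gamma_i)=0,\qquad
\sum_i\lambda_i\big((\alpha_i+\beta_i)\gamma_i-2\alpha_i\beta_i\big)/\gamma_i^3=0 .
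\]
Let $A$ and $A'$ be the parts of these sums with $i\ge2$. The equations determine $\alpha_1+\beta_1$ and $\alpha_1\beta_1$, and they give
\[
\lambda_1^2(\alpha_1-\beta_1)^2=A^2-2\lambda_1\gamma_1(A+\gamma_1^2A').
\]
The right side has degree one in $\lambda_1$, so it is not a square. Hence the restrictions to the line form an irreducible variety.

The derivative of $F$ at $x$ in a transverse direction $z$ is linear in the unknowns $a_i(z),b_i(z),c_i(z)$. Its coefficients are the values of $b_i/c_i^2$, $a_i/c_i^2$ and $-2a_ib_i/c_i^3$ at $x$. These determine the images $a_i/c_i$ and $b_i/c_i$ even up to a common scale, so they are not proportional to the coefficients at $y$. Our variety is therefore a vector bundle over an irreducible base.

\emph{Step 2: a fold.} In affine coordinates centered at $x$,
\[
F=\sum_i\lambda_i\Big(1+\frac{\sigma_i}{1+\gamma_i}+\frac{m_i}{(1+\gamma_i)^2}\Big),\qquad m_i=\frac{\sigma_i^2-\delta_i^2}4,
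\]
where now $\sigma_i,\delta_i,\gamma_i$ are linear forms. The linear, quadratic and cubic parts of $F$ are
\[
\sum\lambda_i\sigma_i,\qquad \sum\lambda_i(m_i-\sigma_i\gamma_i),\qquad \sum\lambda_i(\sigma_i\gamma_i^2-2m_i\gamma_i).
\]
Fix a line $\ell$ through $x$ with direction $\xi$. Solve for $\sigma_1$ so that $x$ is critical, and for $\gamma_1$ so that $\xi$ is in the kernel of the Hessian. Take all other parameters general.

On $\ker\sigma_1$ the quadratic part is $-(\lambda_1\delta_1^2+\lambda_2\delta_2^2)/4$ plus terms free of $\delta_1,\delta_2$, so the corank is one. On $\ell$ we have $\gamma_1=(m_1+\mathrm{const})/\sigma_1$, so the cubic part is $-\lambda_1m_1^2/\sigma_1+O(m_1)\neq0$. Thus $x$ is a fold. As $x$ and $\xi$ vary, these parameters sweep out a hypersurface $B$.

The point $x$ is the only critical point of $F$ on $\ell$. Indeed, changing $\delta_1$ by a form vanishing on $\ell$ leaves $F|_\ell$ unchanged. It adds a nonzero multiple of $t^2/(1+\gamma_1(\xi)t)^3$ to a transverse derivative, and this vanishes only at $x$ in $\PP^1$.

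\emph{Step 3: a transposition.} The gradient of a critical value $F(x')$ with respect to the $b_i$ is
\[
\Phi(x')=\big(a_i(x')\,x'/c_i(x')^2\big)_i ,
\]
an $n\times4$ matrix of rank one. The corresponding part of the conormal to $B$ is $\partial_\xi\Phi(x)$. Its rows span the plane over $\ell$, because the numbers $\partial_\xi\log(a_i/c_i^2)$ are not all equal. Since this matrix has rank two, Lemma~\ref{lem:dir} shows that $\Phi$ is bounded on every branch near $B$.

Let $x'\ne x''$ be conjugate branches. Then $\Phi(x')\ne\Phi(x'')$, so $F(x')\ne F(x'')$. Applying Lemma~\ref{lem:dir} to the difference shows that the line $x'x''$ tends to $\ell$. So $y=\lim x'$ lies on $\ell$. The forms $a_i,c_i$ have no common zero on $\ell$ and $\Phi(x')$ is bounded, so all $c_i(y)\ne0$. Thus $y$ is critical, and $y=x$. The inertia of $B$ is therefore a transposition, and the group is $S_d$.

Finally, fix generic cameras. The resulting group is a normal subgroup of $S_d$. Varying the data replaces $b_i$ by $b_i+tc_i$, which is transverse to $B$ since $\partial_\xi(a_i/c_i)\ne0$. So this subgroup contains a transposition and equals $S_d$.
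\end{proof}

\subsection{Algebraic Statistics: Moments}

The Gaussian with mean $\mu$ and variance $v$ has moments $H_j(x)$, where $x=(\mu,v)$ and $e^{\mu t+vt^2/2}=\sum H_jt^j/j!$. Put $D=3k-1$ and $\phi=(H_0,\dots,H_D)$. The moment equations ask for the fibers of
\[
\psi_k(\lambda,x)=\sum_{i=1}^k\lambda_i\phi(x_i)\in\CC^{3k}.
\]
By homogeneity, imposing $\sum\lambda_i=1$ changes neither degree nor group. This map is a branched cover~\cite{ARS}, of degree $k!\,d_k$ say. We have $d_1=1$, and $d_2=9$ by Pearson's computation (see~\cite{AFS}).

\begin{theorem}[Conjecture 2 of~\cite{D}]\label{thm:mom}
The Galois group acts on the $d_k$ unordered solutions as $S_{d_k}$, and $\gw(\psi_k)=d_k$.
\end{theorem}

As in~\cite{AFS}, the unknowns are variances, and the conjecture must be read that way. Using standard deviations multiplies the degree by $2^k$ without changing the width for $k\ge2$.

Assume $k\ge2$, and give $\mu,v$ degrees $1,2$. We identify the dual of $\CC^{3k}$ with $\cH=\operatorname{span}(H_0,\dots,H_D)$. Each $h\in\cH$ satisfies $h_{\mu\mu}=2h_v$. We say $h$ is \emph{singular} at $x$ if $h$ and $dh$ vanish there. From
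\begin{equation}\label{eq:rec}
H_{j+1}=\mu H_j+jvH_{j-1},\qquad \partial_\mu H_j=jH_{j-1},
\end{equation}
consecutive $H_j$ have no common zero but the origin. Hence $H_j$ is squarefree, with at most an isolated critical point. By weighted homogeneity, a nonzero combination of the $H_j$ has finitely many singular points. Likewise, singular points stay bounded as $h$ tends to a polynomial of degree $D$ in $\cH$.

\begin{lemma}\label{lem:fold}
The map $\psi_k$ has a fold, and $d_k\ge9^{\lfloor k/2\rfloor}$.
\end{lemma}
\begin{proof}
Identify $\CC^{3k}$ with $\CC[t]/(t^{3k})$. Split the points into groups of sizes $k_j$. Place group $j$ at $(a_j+\epsilon_j\mu,\epsilon_j^2v)$, with distinct $a_j$ and $\epsilon_j=\epsilon^{1/k_j}$. In the basis $e^{a_jt}(\epsilon_jt)^i/i!$, $i<3k_j$, the map $\psi_k$ tends to $\prod_j\psi_{k_j}$ as $\epsilon\to0$, since the omitted terms are $O(\epsilon^3)$ before rescaling. This gives the bound on $d_k$, and reduces the first claim to $k=2$.

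Let $x_2-x_1=(a,b)$. Up to a constant and the factor $\lambda_1^2\lambda_2^2$, the Jacobian of $\psi_2$ is
\[
\det\Big(\frac{H_{3+i-j}(a,b)}{(3+i-j)!}\Big)_{i,j=1}^3=\frac{a\,(a^8+18a^4b^2-135b^4)}{8640}.
\]
Take $a=1$ and let $b$ be one of the four simple roots. The kernel has $\dot x_i=\xi_i/\lambda_i$, with $\xi_i$ independent of $\lambda$. If it were tangent to the zero set for all $\lambda$, both $\xi_i$ would be multiples of $(1,2b)$. With $g=t+bt^2/2$ and $s=t+bt^2$, this means a nontrivial relation
\[
(\alpha+\beta s)+(\alpha'+\beta's)e^g=O(t^6).
\]
Necessarily $\alpha'\ne0$, so $e^g$ is a M\"obius function of $s$ modulo $s^6$. Then $ds/dg$ is quadratic in $s$ modulo $s^5$. But $ds/dg=2-t/s=1+bs-2b^2s^2+5b^3s^3+\cdots$ and $b\ne0$.
\end{proof}

\begin{prop}\label{prop:transp}
The group contains a transposition of unordered solutions.
\end{prop}
\begin{proof}
A component of the ramification divisor through a fold has the form $(\CC^*)^k\times Y$, with $Y$ a hypersurface in $(\CC^2)^k$. Let $B$ be the closure of its image, and take $x\in Y$ general. The spaces $T_i=\langle\phi,\phi_\mu,\phi_v\rangle(x_i)$ satisfy exactly one relation $\sum_i(a_i\phi+\partial_{\xi_i}\phi)(x_i)=0$. They span the hyperplane of some $h\in\cH$, which is singular at each $x_i$ and conormal to $B$. The fold condition reads
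\begin{equation}\label{eq:fold}
\sum_i\lambda_i^{-1}\,d^2h(x_i)(\xi_i,\xi_i)\ne0 .
\end{equation}
In particular the $\phi(x_i)$ are independent. Call their span $S$. Each $h$ comes from finitely many $x$, so the polynomials $h$ fill a cone of dimension $2k$. Its tangent space annihilates $S$, hence equals $S^\perp$.

\emph{Each $x_i$ is a node of $h$.} We have $h_{\mu\mu}(x_i)=2h_v(x_i)=0$, so otherwise $h_{\mu v}(x_i)=0$. Differentiating $h_\mu(x_i)=0$ along the cone then gives $\phi_\mu(x_i)\in S$. This is the unique relation, and it violates~\eqref{eq:fold}.

\emph{The degree of $h$ is $D$, and $h$ has no further singular point $y$.} Otherwise, differentiating along the cone shows that $S$ contains the last basis vector $e_D$, respectively $\phi(y)$. Write this vector as $\sum_{i\in I}c_i\phi(x_i)$ with all $c_i\ne0$. Clearly $|I|\ge2$. Differentiating along the hypersurface $Y$ gives at least $2|I|-1$ further independent relations among the $T_i$ and, in the second case, $T_y$. For $e_D$ this is too many. For $y$ there are only $3(k+1)-(3k-1)=4$ relations in all, so $|I|=2$. Translating $y$ to the origin gives
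\[
e^{g_1}-1=c\,(e^{g_2}-1)+O(t^6),
\]
with $g_1,g_2$ distinct nonzero polynomials of degree at most $2$ vanishing at $0$. The Wronskian of $g_1'e^{g_1-g_2}$ and $g_2'$ is then $O(t^4)$. It is an exponential times a polynomial of degree at most $3$, so it is zero. Then $g_1'e^{g_1-g_2}/g_2'$ is constant, which is absurd.

Now let $(\lambda',x')$ be any branch near a general $p\in B$, and put $p_j=\lambda_j'\phi(x_j')$. For $f\in\cH$, the gradient of $\lambda_j'f(x_j')$ with respect to the data is the $w\in\cH$ that is singular at each $x_i'$, $i\ne j$, and has $w-f$ singular at $x_j'$.

Suppose some $p_j$ is unbounded. By Lemma~\ref{lem:dir}, for a suitable $f$ we have $s^bw\to h$ with $b>0$, up to a scalar. So all $x_i'$ tend to singular points of $h$, and $\lambda_j'$ is unbounded. We may therefore take $f=1$. Now the $x_i'$ are distinct critical points of $s^bw$, so they tend to distinct nodes. Independence of the $\phi(x_i)$ then bounds $\lambda'$, a contradiction.

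So every $p_j$ converges. If $x_j'$ is unbounded, dividing~\eqref{eq:rec} by $\max(|\mu|,|v|)$ shows that $\lim p_j\in\langle e_{D-1},e_D\rangle$. The same holds if $\lambda_j'\to0$. In either case $B$ lies in the closure of the sum of this plane and $k-1$ copies of $\CC\,\phi(\CC^2)$. By dimension $B$ equals it, which forces $\deg h<D$.

Hence the branch tends to a preimage of $p$ with nonzero weights. If it is ramified, the image of $d\psi_k$ there is $T_pB$, so $h$ is singular at all $k$ limit points. By independence of the $\phi(x_i)$, the limit is our fold, up to relabeling. So the inertia of $B$ is a transposition.
\end{proof}

\begin{lemma}\label{lem:red}
The reducible $h\in\cH$ of degree $e$ form a set of dimension at most $\lceil e/2\rceil+1$.
\end{lemma}
\begin{proof}
Consider $h=fg$ with $\deg f=a\le b=\deg g$. The top forms $f_*,g_*$ are coprime factors of $H_e$. At a general such $h$, a tangent vector is an element of $\cH$ in the ideal $(f,g)$. Its top form is a multiple of some $H_j$ and lies in $(f_*,g_*)$. So $j\ge b$ or $f_*\mid H_j$. This excludes all $j<a$, and one of any two consecutive $j<b$. At least $a+\lfloor(b-a)/2\rfloor=\lfloor e/2\rfloor$ of the $e+1$ degrees are thus excluded.
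\end{proof}

\begin{prop}\label{prop:2tr}
The group is doubly transitive on unordered solutions.
\end{prop}
\begin{proof}
Let $W$ be the variety of $(\lambda,x)\in(\CC^*\times\CC^2)^{2k}$ with $\sum\lambda_i\phi(x_i)=0$. After changing the signs of half the weights, ordered pairs of solutions fill $3k$-dimensional subvarieties of $W$. There are $(2k-1)!!$ evident ones, on which the terms cancel in pairs. Those that dominate the data correspond to relabelings. It suffices to show that $\dim W=3k$ and that at most one further component dominates.

We count points over $\FF_q$, in large characteristic, as $q\to\infty$. Let $N_h$ be the number of zeros of $h$ in $\FF_q^2$. For a nontrivial additive character $\chi$ we have $\sum_{\lambda\ne0,\,x}\chi(\lambda h(x))=q(N_h-q)$. Orthogonality gives
\begin{equation}\label{eq:count}
\#W(\FF_q)=q^{-k}\sum_{h\in\cH(\FF_q)}(N_h-q)^{2k}.
\end{equation}
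The term $h=0$ contributes $(1+o(1))q^{3k}$. An absolutely irreducible $h$ contributes $O(1)$ by the Weil bound, so we may restrict these to any dense open set.

On such a set, the first cohomology of the smooth projective model of $h=0$ is a local system. We claim its monodromy over $\CC$ is Zariski dense in the symplectic group. After weighted scaling, a general $h$ is a small deformation of the isolated singularity $H_D$, and its level curves are Milnor fibers. It is a Morse function with distinct critical values, because $H_1$ and $H_2$ are coordinates on the plane. The vanishing cycles span the homology of the Milnor fiber and form one orbit up to sign~\cite[Ch.~2--3]{AGV}. Their images span the homology of the projective curve. A group generated by the transvections in a spanning orbit is Zariski dense in the symplectic group~\cite[\S4.4]{Del}. This proves the claim.

By Weyl's first fundamental theorem, the $2k$-th tensor power has at most $(2k-1)!!$ independent invariants. This number is the dimension of the top compactly supported cohomology, so it is the same in large characteristic. Up to $O(1)$, the trace of Frobenius is $q-N_h$. By the trace formula and Deligne's bound on weights~\cite[3.3.1]{Del}, the irreducible $h$ contribute at most $((2k-1)!!+o(1))q^{3k}$.

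Every remaining $h$ contributes $O(q^k)$. By Lemma~\ref{lem:red}, these form a set of dimension at most $\lfloor3k/2\rfloor+1$, which is less than $2k$ for $k\ge3$. Then~\eqref{eq:count} is at most $((2k-1)!!+1+o(1))q^{3k}$, and the Lang--Weil estimate finishes the proof.

Let $k=2$. Since $H_2\nmid H_5$, the proof of Lemma~\ref{lem:red} bounds the dimension by $3$ when there is a factor of degree $2$. The only $4$-dimensional family thus consists of the $h$ divisible by some $\mu-\mu_0$, that is, odd about $\mu_0$. Its general member has two components, so it adds $(1+o(1))q^6$ to~\eqref{eq:count}. This is accounted for by the $6$-dimensional locus in $W$ with four equal means and distinct variances, which does not dominate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
The case $k=1$ is trivial. Otherwise Propositions~\ref{prop:transp} and~\ref{prop:2tr} give $S_{d_k}$. The kernel of this action lies in a power of $S_k$, and $d_k\ge\max(k,5)$ by Lemma~\ref{lem:fold}. Apply Theorem~\ref{thm:duff}.
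\end{proof}

\begin{cor}\label{cor:3k}
A generic mixture of $k$ univariate Gaussians is determined, up to relabeling, by its moments of orders $1,\dots,3k$.
\end{cor}
\begin{proof}
Let $k\ge2$. By double transitivity, $\sum\lambda_iH_{3k}(x_i)$ either separates the $d_k$ solutions or takes the same value on all. Suppose the latter. Its gradient is the $w\in\cH$ with $H_{3k}-w$ singular at every $x_i$, so it depends only on $x$. The points of any other solution also lie in the finite singular set of $H_{3k}-w$, so they stay fixed as $\lambda$ varies. The two solutions then span the same space. Hence $\phi(y)=\sum_{i\in I}c_i\phi(x_i)$ for some new point $y$, with $c_i\ne0$ and $|I|\ge2$. Differentiating in $x$ gives $2|I|+1$ independent relations among $T_y,T_1,\dots,T_k$ in all. But there are only three.
\end{proof}

\subsection{Algebraic Statistics: Maximum Likelihood}

Let $V$ be the space of $m\times n$ matrices with $m\ge n$, or of symmetric $n\times n$ matrices (then $m=n$). Sums run over all ordered pairs $(i,j)$. Products $\circ$ and quotients are entrywise, and $J$ is the all-ones matrix. Let $X_r\subset V$ be the matrices of rank exactly $r$. Up to scaling, the likelihood equations for data $U$ describe the critical points of $\ell_U=\sum u_{ij}\log p_{ij}-\sum p_{ij}$ on $X_r$. These form the fibers of
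\[
\varphi:\cL_r=\{(P,N)\in X_r\times V: P^TN=0,\ PN^T=0\}\to V,\qquad U=P\circ Q,\quad Q=J+N .
\]
Here $\cL_r$ is the conormal bundle of $X_r$. The matrices $P$ and $U$ have the same \emph{marginals}, the row sums $\alpha$ and column sums $\beta$. Put $P_0=\alpha\beta^T/\sum u_{ij}$.

The duality of Draisma and Rodriguez~\cite{DR} is the involution
\[
\sigma(P,Q)=(P_0\circ Q,\;P/P_0),
\]
defined where the marginals and their total are nonzero. It preserves $U$ and exchanges the closures of $\cL_r$ and $\cL_{n+1-r}$. The new $P$ has rank $\operatorname{rank}N+1$, and the new $N$ has rank $\operatorname{rank}P-1$. For $r=1$ or $n$ the degree of $\varphi$ is one, so we assume $2\le r\le n-1$.

\begin{theorem}[Conjecture 1 of~\cite{D}]\label{thm:ml}
Let $d=\deg\varphi$. If $2r\ne n+1$, then $\Gal(\varphi)=S_d$ and $\gw(\varphi)=d$. If $2r=n+1$, then $\Gal(\varphi)$ acts on the dual pairs as $S_{d/2}$, and $\gw(\varphi)=d/2$.
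\end{theorem}

On $\cL_r$ we have $\sum u_{ij}\,d\log p_{ij}=d\sum p_{ij}$, so $\sum du_{ij}\wedge d\log p_{ij}=0$. This has two consequences. First, for a vector in $\ker d\varphi$, the matrix $W=\dot P/P$ annihilates the image of $d\varphi$, and $\dot Q=-W\circ Q$. Second, consider a family of solutions with $U$ regular along a divisor $Z$ of its normal parameter space. Taking residues gives
\begin{equation}\label{eq:res}
\sum\ord_Z(p_{ij})\,du_{ij}|_Z=0 .
\end{equation}

\subsubsection*{The problem for one row}

Let $f_0,\dots,f_k$ be general linear forms on $E=\CC^r$. In the rectangular case $k=n$. In the symmetric case $k=n-1$, and $f_n$ is a general quadratic form. Consider the affine bundle
\[
\Big\{(x,q): x\ne0,\ \sum_{j=1}^nq_j\,df_j(x)=f_0\Big\}\quad\text{with the map}\quad u_j=q_jf_j(x).
\]
Where no $f_j$ vanishes, the fibers of this map are the critical points of $\Lambda_u=\sum u_j\log f_j-f_0$. Note that $f_0(x)=\sum(\deg f_j)u_j$. Let $\delta$ be the Jacobian of the map.

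\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] The divisor $\delta=0$ is reduced and irreducible. For each $j$ it contains $\{f_j=q_j=0\}$, and is smooth at a point of it where $df_j\ne0$ and $q_j$ is nonconstant on the fiber.
\item[(b)] Its general point is a fold with $f_0(x)\ne0$ and all $u_j\ne0$. If $y$ spans the kernel of the Hessian, then $w_j=\partial_y\log f_j(x)$ gives the conormal to the image hypersurface $\mathcal D(f)$. The numbers $w_1,\dots,w_k$ are distinct and nonzero.
\item[(c)] If $2r\le n+1$, the divisor maps birationally to $\mathcal D(f)$.
\item[(d)] Varying one $f_j$, $j\ge1$, other than by scaling moves $\mathcal D(f)$ to first order.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hessian of $\Lambda_u$ is linear in $q$ and sends $x$ to $-f_0$. So $\delta$ has degree at most $r-1$ in $q$, and $y\in\ker f_0$.

(a) Call $x$ a \emph{vertex} if $f_j(x)=0$ for all $j$ in a set $I$ of size $r-1$. There $du_j=q_j\,df_j$ for $j\in I$. These $q_j$ are nonconstant, pairwise nonproportional affine functions on the fiber, and each divides $\delta$. If none vanishes, a kernel vector has $\dot x\in\CC x\cap\ker f_0=0$, and then $\dot q=0$. So on this fiber $\delta$ is a nonzero multiple of $\prod_Iq_j$. This gives the second sentence of (a).

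No component of $\delta=0$ lies over a hypersurface of $E$. Indeed, each component of $f_j=0$ contains a vertex, and over any other hypersurface the point with $q_{r+1}=\dots=q_n=0$ is generically nondegenerate. The degree of $\delta$ is maximal at the vertex $I=\{1,\dots,r-1\}$. Hence $\delta$ is reduced, and every component contains one of $Z_1,\dots,Z_{r-1}$, where $Z_j$ is the irreducible locus $q_j=0$ over general points of $f_j=0$. Each $Z_j$, $j\le k$, lies in exactly one component. This partitions $\{1,\dots,k\}$ into fewer than $k$ parts. As $f$ is general, the partition is $S_k$-invariant, so it has one part.

(b) Folds persist, so one example suffices. On the slice $f_0=1$ take $x=0$ and $f_j=1+a_j\cdot t$, adding $t^TCt/2$ to $f_n$ in the symmetric case. Let $a^{(i)}\in\CC^n$ list the $i$-th coordinates of the $a_j$, and let $w=a^{(1)}$. Criticality means $\sum u_ja_j=0$, and the Hessian on the slice is $u_nC-\sum u_ja_ja_j^T$.

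In the rectangular case $C=0$. Choose the $w_j$ distinct and nonzero, and $u$ general with $\sum u_jw_j=\sum u_jw_j^2=0$. By Vandermonde, the $u_j$, $\sum u_j$ and $\sum u_jw_j^3$ are nonzero. Choose the other $a^{(i)}$ general in the orthogonal of $\mathbf 1$ and $w$ for the form $\sum u_jb_j^2$. There the form has rank $n-3\ge r-2$. So the kernel is exactly the first axis, and we have a fold.

In the symmetric case choose $u$ and $a_1,\dots,a_{n-1}$ general, and solve for $a_n$. Choose $C$ so that the kernel is the first axis. The third derivative along it is $2\sum u_jw_j^3-3w_n\sum u_jw_j^2\ne0$. In both cases scale $u$ so that $\sum(\deg f_j)u_j=1$.

(c) Suppose $2r-2\le n-1$. For general examples as above, the $2r-2$ vectors $a^{(i)}$, $w\circ a^{(i)}$ are independent in their first $k$ coordinates. To see this, specialize to $a^{(i)}_j=w_j^{2i-1}$, with $u$ annihilating $w,\dots,w^{2r-2}$ in the rectangular case. Two degenerate points over a general $u\in\mathcal D(f)$ have the same conormal $w$. So both solve the linear system $f_0(y')=0$, $f_j(y')=w_jf_j(x')$ for $1\le j\le k$. By independence, $x'$ is a multiple of $x$, and $f_0(x')=f_0(x)$ gives $x'=x$.

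(d) Differentiate $d\Lambda_u=0$ and pair with $y$. This shows that $\mathcal D(f)$ moves with normal velocity $\pm u_j\partial_y(\dot f_j/f_j)$. For general $x$, the divisor meets a general line in the fiber in $r-1$ distinct points. Their kernels $y$ are eigenvectors of a pencil with distinct eigenvalues, so they span $\ker f_0$. The velocity is nonzero for one of them.
\end{proof}

\subsubsection*{Letting the last row tend to zero}

A bar denotes deletion of the last row, and also of the last column in the symmetric case. The shorter side of $\bar V$ has length $\bar n=n$ if $m>n$, and $\bar n=n-1$ otherwise.

Let $\bar P$ have rank $r$ and row space $E\subset\CC^k$. Let $f_1,\dots,f_k$ be the coordinates on $E$ and $f_0$ their sum. In the symmetric case put $f_n(\bar P\xi)=\xi^T\bar P\xi$. For general $\bar P$ this is a general one-row problem, since rescaling the $f_j$ is harmless. We write $\mathcal D(\bar P)$ for its hypersurface.

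Extend $\bar P$ by the last row $\epsilon x$, $x\in E$, and $\bar U$ by the last row $\epsilon u$. In the symmetric case the corner entries are $\epsilon^2f_n(x)$ and $2\epsilon u_n$. Up to a constant,
\[
\ell_U=\ell_{\bar U}+\epsilon\Lambda_u,\qquad\text{respectively}\qquad \ell_U=\ell_{\bar U}+2\epsilon(\Lambda_u-\epsilon f_n/2).
\]
Divide the $x$-derivative by $\epsilon$. The critical equations are then affine-linear of full rank in $(\bar N,q)$, even at $\epsilon=0$. We obtain a smooth variety $\mathfrak L_r$ mapping to the space of $(\bar U,u,\epsilon)$. For $\epsilon\ne0$ this is an open part of $\varphi$. At $\epsilon=0$ it is the one-row problem over the smaller problem $\bar\cL_r$, with Jacobian $\bar\Delta\delta$, where $\Delta$ denotes the Jacobian of $\varphi$. Let $\mathfrak R$ be the irreducible divisor $\delta=0$ in $\epsilon=0$ that dominates $\bar\cL_r$. Its general point is a fold. This construction does not use $m\ge n$, so it also applies to columns.

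Regular solutions at $\epsilon=0$ persist, so $d\ge2\bar d$. For $3\times3$ matrices of rank $2$ we have $d=10$, and $d=6$ in the symmetric case~\cite{HRS}. In all other cases duality lets us assume $r<\bar n$, and induction gives
\begin{equation}\label{eq:big}
d\ge12 .
\end{equation}

\subsubsection*{The ramification divisor}

Let $T$ be the torus of row and column scalings, $\ft=\{(\theta_i+\theta_j')\}\subset V$ its Lie algebra, and $e=\dim X_r-\dim\ft$.

\begin{prop}\label{prop:irr}
The divisor $R_r=\{\Delta=0\}$ in $\cL_r$ is reduced and irreducible. It dominates $X_r$, does not contain the zero section, and has degree $e$ in $N$.
\end{prop}

\begin{proof}
\emph{Step 1: degree.} If $P$ has no zero entry, $\Delta$ is a unit times the determinant of the Hessian $A_0+A_1(N)$ of $\ell_U$. Here $A_0=-\sum\dot p_{ij}^2/p_{ij}$. The form $A_1$ is the Hessian of the $T$-invariant function with exponents $P\circ N$. It is linear in $N$ and has $\ft\circ P$ in its kernel. So $\Delta$ has degree at most $e$ in $N$. Its part of degree $e$ is a unit times $\kappa(P)\det A_1'$. Here $\kappa(P)$ is the discriminant of $\sum p_{ij}\theta_{ij}^2$ on $\ft$, and $A_1'$ is the form induced modulo $\ft\circ P$.

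\emph{Step 2: a special fiber.} Start with an $(r+1)\times(r+1)$ matrix with zero marginals. In the rectangular case take the identity minus a cyclic shift. In the symmetric case take the tridiagonal matrix whose nonzero entries are the $\pm1$'s next to the diagonal and at its two ends. Any $r$ of its rows or columns are independent. Repeat the first row and column to reach full size, and call the result $P$. Each repetition adds $r-1$ zero cells, and there are $e$ zero cells in all, counting symmetric cells once.

A tangent vector vanishing on the zero cells lies in $\ft\circ P$. Indeed, in the initial block it has one more free entry than the torus has parameters, and tangency says its entries sum to zero. Each repetition adds one parameter. Hence the $dp_{ij}$ at the zero cells are independent.

Every row and column of $P$ depends on the others, so each $n_{ij}$ is nonconstant on the fiber. Now rescale $P$ by a general element of $T$. Then the $q_{ij}$ are pairwise nonproportional. Also $\kappa(P)\ne0$, because general weights single out one extreme term in its Cauchy--Binet expansion.

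At a zero cell $du_{ij}=q_{ij}\,dp_{ij}$, so $q_{ij}$ divides $\Delta(P,\cdot)$. At $N=0$, a kernel vector satisfies $\dot P+P\circ\dot N=0$. So $\dot P=\theta\circ P$ with $\theta\in\ft$. It has zero marginals, so $\theta=0$ as $\kappa(P)\ne0$. Then $\dot N$ is conormal and supported on the zero cells, so $\dot N=0$. Thus $\Delta(P,\cdot)$ is a nonzero multiple of the product of these $e$ functions $q_{ij}$.

\emph{Step 3: no component lies over an irreducible hypersurface $S\subset X_r$.} The irreducible hypersurfaces $p_{ij}=0$ are excluded by Step 2 and symmetry. On any other such $S$, both $\det A_0$ and $\kappa\det A_1'$ vanish.

The hypersurface $S$ is not $T$-stable. To see this, choose an invertible $r\times r$ submatrix, principal in the symmetric case, and scale the other rows and columns by a small number. The tangent space projects isomorphically to the cells in the chosen rows or columns. These cells carry the largest weights, so $A_0$ becomes nondegenerate.

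The locus where $\det A_1'$ vanishes for all $N$ is $T$-stable, and proper by Step 2. So $\kappa$ vanishes on $S$, and $S$ meets a general orbit in a hypersurface. For general $P$, the two homogeneous polynomials
\[
\kappa(ab^T\circ P)\Big/\prod a_i\prod b_j,\qquad \det\Big(\sum a_ib_j\,\dot p_{ij}^2/p_{ij}\Big)\Big|_{T_PX_r}
\]
in $(a,b)$ therefore have a common factor. (In the symmetric case $b=a$, and we divide by $\prod a_i$ once.) This is a closed condition, so we may let $P=J+tM$ tend to $J$, with $M$ general of rank $r-1$. The column space $A\ni\mathbf 1$, the row space $A'\ni\mathbf 1$ and the tangent space do not depend on $t$.

The first polynomial becomes a constant times $(\sum a_i)^{n-1}(\sum b_j)^{m-1}$, or $(\sum a_i)^n$ in the symmetric case. The second is nonzero at a point of the torus if $\operatorname{diag}(a)$ is nondegenerate on $A$ and $\operatorname{diag}(b)$ on $A'$, as one sees on the conormal space $A^\perp\otimes A'^\perp$, or $\operatorname{Sym}^2A^\perp$ in the symmetric case. Since $r\ge2$, this holds at a general point of $\sum a_i=0$ and of $\sum b_j=0$. So there is no common factor.

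\emph{Step 4: irreducibility.} By Steps 2 and 3, $\Delta$ is reduced, and each component of $\Delta=0$ contains some $Z_{ij}$, the irreducible locus $q_{ij}=0$ over general points of $p_{ij}=0$. Exactly one component of the ramification divisor of $\mathfrak L_r$ contains $\mathfrak R$. By Lemma~\ref{lem:local}(a), it contains every $Z_{mj}$, and no other component does. By symmetry, cells in a common row or column belong to the same component. So there is only one.
\end{proof}

\begin{lemma}\label{lem:only}
Let $B\subset V$ be an irreducible hypersurface other than a hyperplane. Every ramified branch over $B$ tends to a point of $R_r$.
\end{lemma}
\begin{proof}
By~\eqref{eq:res}, all $p_{ij}$ have order zero, since otherwise $B$ would be a hyperplane. So $P$ and $Q$ converge and have nonzero entries. The limits fill a divisor in the closure of $\cL_r$. If $P$ keeps rank $r$, this divisor is $R_r$. Otherwise it is a divisor in some $\cL_{r'}$, $r'<r$, on which $\operatorname{rank}N\le n-r$. By dimension, $r'=r-1$ and $\operatorname{rank}N=n-r$. Applying $\sigma$, we find that $R_{n+1-r}$ is the locus where $N$ drops rank. But that locus contains the zero section.
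\end{proof}

\begin{lemma}\label{lem:trans}
The inertia elements of all hypersurfaces other than hyperplanes generate a transitive group.
\end{lemma}
\begin{proof}
They generate a normal subgroup. Its orbits define an intermediate cover $Y\to V$, which is unramified outside finitely many hyperplanes. By homogeneity these pass through $0$, so they avoid $P_0$ for general marginals. Fix such marginals, and restrict to the resulting affine space $V'$. The matrices of $X_r$ in $V'$ are $P_0+M$, where $M$ has rank $r-1$ and zero marginals. They form an irreducible variety, so $Y$ is connected over $V'$.

Call a line in $V'$ \emph{good} if it meets the hyperplanes of $V'$ so obtained in distinct points. By Zariski's theorem, $Y$ stays connected over a good line. The directions of bad lines through $P_0$ lie in finitely many proper subspaces. The matrices $N$ conormal at some $P_0+M$ form an irreducible family, and the directions $P_0\circ N$ span all matrices with zero marginals. So the line through $P_0$ with a general such direction is good. For $P=P_0+tM$ with $t$ small, the line $c\mapsto P+c\,P\circ N$ is then also good. It lifts to $\cL_r$ by $c\mapsto(P,cN)$. Hence $Y$ has degree one.
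\end{proof}

Since $d>1$, these lemmas show that $R_r$ maps onto a dense subset of a hypersurface $B_r$ that is not a hyperplane. They also show that $\sigma(R_r)=R_{n+1-r}$ birationally. We now consider the solutions of all ranks together.

\begin{prop}\label{prop:unique}
Over a general point of $B_r$, the only ramification points of any rank are one fold $\rho\in R_r$ and its dual $\sigma\rho$.
\end{prop}

So the inertia of $B_r$ has the form $(y\;y')(\sigma y\;\sigma y')$. Here $\sigma\rho\ne\rho$, since otherwise the orbits in Lemma~\ref{lem:trans} would have size two. The conjugates of this element are transitive on the solutions of rank $r$. They induce transpositions on the classes $\{y,\sigma y\}$, and hence all transpositions of these classes.

\begin{proof}
We induct on the size of the matrices. By duality we may assume $2r\le n+1$. Let $\rho'\in R_s$ have the same image as a general $\rho\in R_r$. Both have the same conormal $W$. Let $\rho$ tend to a general point $(z,x,q)$ of $\mathfrak R$, where $z\in\bar\cL_r$. Then $\bar U$ is general, and $u$ is general in $\mathcal D(z)$. Moreover $\bar W\to0$, and the last row of $W$ tends to $w$. Expand $\rho'=(P',N')$ as a Puiseux series in $\epsilon$.

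\emph{Step 1: the limit of $\rho'$.} By~\eqref{eq:res}, the entries of $\bar P'$ have order zero. So $(\bar P',\bar N')$ has a limit $z'$. Differentiate $P'^TN'=0$ along the kernel, using $\dot P'=W\circ P'$ and $\dot Q'=-W\circ Q'$. Only the last row survives in the limit, and we get
\[
(w_{mj}-w_{ml})\,p'_{mj}n'_{ml}-w_{ml}\,p'_{mj}\to0\qquad(j,l\le k).
\]
Taking $j=l$ gives $p_{mj}'\to0$. Then $p_{mj}'n_{ml}'\to0$ for $j\ne l$, as the $w_j$ are distinct. Also $p_{mj}'n_{mj}'=u_{mj}-p_{mj}'\to0$. So $z'$ satisfies the conormal equations, and it solves the smaller problem for $\bar U$.

The ranks of the two matrices in $z'$ add up to $\bar n\ge n-1$, and are at most $s$ and $n-s$. So at most one of them drops. Replacing $\rho'$ by $\sigma\rho'$ if necessary, we may assume that $z'$ has rank $s$.

The last row of $P'$ is then $\epsilon x'$, where $x'$ solves a one-row problem tending to that of $z'$. (In the symmetric case its linear term is $f_0+\epsilon\,df_n(x')/2$, which tends to $f_0$ as $\epsilon x'\to0$.) The point $[x']$ is a zero of the form $\sum u_j\,d\log(f_j/f_0^{\deg f_j})$ on $\PP(E)$. This form has nonzero residues along a divisor with normal crossings, so its zeros stay away from that divisor. The scale of $x'$ is fixed by $f_0(x')=\sum(\deg f_j)u_j$. Thus $\rho'$ converges in $\mathfrak L_s$, to a zero of $\delta$. Hence $u\in\mathcal D(z')$, and by irreducibility
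\begin{equation}\label{eq:DD}
\mathcal D(z')=\mathcal D(z).
\end{equation}

If $z'=z$, then $x'\to x$ by Lemma~\ref{lem:local}(c). A map is injective on its ramification divisor near a fold, so $\rho'=\rho$. If $z'=\sigma z$ and $\bar n=n$, the same argument applies to $\sigma\rho'$. If $r=\bar n$, then $m=n=3$, and $z$ is the only solution for $\bar U$ of rank at least $2$. It remains to exclude the other cases, in which $r<\bar n$.

\emph{Step 2: $\mathcal D$ moves.} Let $\Theta$ be the space of tangent vectors at a general $\bar P$ that preserve its marginals and column space. We claim that $\mathcal D$ has nonzero derivative along $\Theta$. In the symmetric case, $\Theta$ fixes $E$ and varies $f_n$ subject only to $\dot f_n(\beta,\cdot)=0$, so Lemma~\ref{lem:local}(d) applies. In the rectangular case, $\Theta$ moves $E$ freely among the subspaces containing $\beta$. Every general $f$ arises from such a subspace: take a solution $(x,q)$ for the data $\beta$, and embed $E$ by the forms $q_jf_j$. So the claim again follows from Lemma~\ref{lem:local}(d).

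\emph{Step 3: $z'=\sigma z$ and $\bar n=n-1$.} Now $\mathcal D(z')$ depends only on $\bar N$ and the marginals. By~\eqref{eq:DD}, $\mathcal D$ is constant along those vectors of $\Theta$ that keep $\bar N$ conormal. In the symmetric case this is all of $\Theta$. In the square case these vectors move $E$ inside $\ker\bar N$, a general space of dimension $r+1$ containing $E$. As $\bar N$ varies they span $\Theta$. This contradicts Step 2.

\emph{Step 4: $z'\notin\{z,\sigma z\}$.} By~\eqref{eq:big} and the $3\times3$ degrees, the smaller problem has at least three classes $\{y,\sigma y\}$ with $y$ of rank $r$. By induction, some inertia element $\tau$ of $\bar B_r$ moves $z$ and fixes $z'$. Analytic continuation of~\eqref{eq:DD} gives $\mathcal D(\tau z)=\mathcal D(z')=\mathcal D(z)$. So the two sheets meeting along $\bar R_r$ have the same $\mathcal D$. Therefore the derivative of $\mathcal D$ along the kernel vanishes at a general point of $\bar R_r$.

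For general $(\bar P,\bar N)$, the polynomial $\bar\Delta(\bar P,c\bar N)$ has $\bar e$ distinct roots $c$, by Proposition~\ref{prop:irr}. The corresponding kernel vectors are independent, being eigenvectors of a pencil. They have zero marginals, so they span the $\bar e$-dimensional space of all such tangent vectors. This space contains $\Theta$, which contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ml}]
By the remarks after Proposition~\ref{prop:unique}, the group is full-symmetric on the classes $\{y,\sigma y\}$ with $y$ of rank $r$. If $2r\ne n+1$, these classes correspond to the $d$ solutions. If $2r=n+1$, there are $d/2$ classes, and the kernel of the action is a $2$-group. By~\eqref{eq:big} and the $3\times3$ degrees, the number of classes is $3$ or at least $5$. Theorem~\ref{thm:duff} now gives the widths.
\end{proof}

In all three families, the full-symmetric action on the solutions modulo symmetry is on at least five points, apart from trivial cases and the symmetric $3\times3$ likelihood problem. So by Corollary~\ref{cor:generic}, these widths cannot be lowered by radicals on generic rational instances. Nor can they be lowered by the SVD, as soon as one solution is nonreal modulo symmetry.

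\end{document}
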